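\documentclass[10pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage{geometry}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{A Short Construction of a Mixing and Perturbative\\
Counterexample to the $0$-$1$-law\\
for Planar Random Walk in Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Heil's theorem that the directional $0$-$1$-law can fail on $\Z^2$ in a stationary, mixing environment arbitrarily close to that of simple random walk. The environment is read off from independent Poisson processes of streets, and the walk is controlled by one second moment estimate. The example is even polynomially mixing, and the walk escapes at positive speed.
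\end{abstract}

\section{Random walk in random environment}

We first recall the model. Points of the plane are written $x=(x_0,x_1)$, the coordinate vectors are $e_0$ and $e_1$, and $\vec1=e_0+e_1$. A \emph{random environment} is a random family $\omega=(\omega_x)_{x\in\Z^2}$ of probability vectors on $\{\pm e_0,\pm e_1\}$, defined under a probability measure $P$. Given $\omega$, the \emph{walk} $(X_t)_{t\ge0}$ is the Markov chain that steps from $x$ to $x+e$ with probability $\omega_x(e)$. If it starts at $x$, we denote its law by $P_x^\omega$ and the expectation by $E_x^\omega$. The average of $P_0^\omega$ under $P$ is written $PP_0^\omega$.

The environment is \emph{$\varepsilon$-perturbative} if almost surely $|\omega_x(e)-\frac14|\le\varepsilon$ for all $x$ and $e$. It is \emph{stationary} if its law is invariant under the shifts of $\Z^2$. As in \cite{BZZ06}, it is \emph{polynomially mixing of order $\gamma>0$} if, for every finite $G\subset\Z^2$,
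\[
 \sup_{v\in\Z^2}\ \sup_{f,g}\ |v|^\gamma\,|\Cov(f,g)|<\infty,
\]
where $f$ and $g$ range over the functions of $\omega|_G$ and $\omega|_{G+v}$, respectively, with $|f|,|g|\le1$. It is then \emph{mixing}, in the sense that these covariances tend to $0$ as $|v|\to\infty$. This includes the mixing along each sequence $(nv)_{n\ge1}$, $v\ne0$, that is considered in \cite{Heil13}.

Kalikow \cite{Kal81} asked whether the probability of escape in a given direction must be $0$ or $1$. Zerner and Merkl \cite{ZM01} proved that it must be for i.i.d.\ environments on $\Z^2$ with positive transition probabilities; see also \cite{Zer07}. Both papers contain stationary ergodic counterexamples, in which the transition probabilities are not bounded away from $0$. In dimensions $d\ge3$, recent preprints prove the $0$-$1$-law for i.i.d.\ environments with positive transition probabilities \cite{OAI26a} and for uniformly elliptic ones with finite range of dependence \cite{OAI26b}. On the other hand, Bramson, Zeitouni and Zerner \cite{BZZ06} built a uniformly elliptic, polynomially mixing counterexample for $d\ge3$.

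Heil \cite{Heil13} found a mixing and perturbative counterexample in the plane. His theorem is the last assertion of the following one.

\begin{thm}\label{main}
Let $0<\varepsilon<\frac14$. There is an $\varepsilon$-perturbative, stationary random environment on $\Z^2$, polynomially mixing of order $\frac1{10}$, such that $P$-almost surely
\begin{equation}\label{speeds}
 P_0^\omega\Big(\frac{X_t\cdot\vec1}{t}\to2\varepsilon\Big)>0
 \quad\text{and}\quad
 P_0^\omega\Big(\frac{X_t\cdot\vec1}{t}\to-2\varepsilon\Big)>0.
\end{equation}
In particular, for every $\varepsilon>0$ there is an $\varepsilon$-perturbative, stationary, mixing random environment on $\Z^2$ with
\[
 PP_0^\omega(X_t\cdot\vec1\to\infty)>0
 \quad\text{and}\quad
 PP_0^\omega(X_t\cdot\vec1\to-\infty)>0.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}, and plan of the article]
Section \ref{construction} defines an $\varepsilon$-perturbative environment. It is stationary by Lemma \ref{invariance} and polynomially mixing by Lemma \ref{mixing}. In Subsection \ref{road} we find in it a chain of rectangles leading to infinity. Section \ref{walk} shows that the walk may follow this chain forever, which gives the first half of \eqref{speeds}. The second half follows from the symmetry in Lemma \ref{invariance}. For the last assertion, integrate over $\omega$, and note that being $\varepsilon$-perturbative is a weaker requirement when $\varepsilon$ is larger.
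\end{proof}

Several ideas in the construction come from earlier work. Trapping the walk in a widening channel is the strategy of \cite{BZZ06}. Ever wider and rarer roads that feed into each other appear in the percolation examples of H\"aggstr\"om and Mester \cite{HM09}. From \cite{Heil13} we take the alternation of horizontal and vertical streets, each with four lanes and carrying both directions of traffic. Scattering objects of all sizes independently and letting the largest prevail is how the umbrellas of \cite{BZZ06} work, as well as the counterexamples to homogenization of Ziliotto \cite{Zil} and of Feldman, Fermanian and Ziliotto \cite{FFZ}. Our mixing argument is of the same kind as that of \cite[Section 3.1]{Zil}.

The proof is shorter than that of \cite{Heil13} for two reasons. There, the streets are grown outwards from the origin and the gaps are filled in recursively, so that stationarity and mixing take substantial work. Here, the streets are placed independently and may overlap. Secondly, our lanes are arranged so that a street and its junction with the next one are covered by a single estimate, which replaces the six exit estimates of \cite{Heil13}. We use only basic facts about Poisson processes and martingales.

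\section{Construction of the environment}\label{construction}

\subsection{Notation and parameters}

Fix $0<\varepsilon<\frac14$. Streets come in \emph{levels} $k=1,2,\dots$. Whenever a level $k$ is under discussion, we write
\[
 i:=k\bmod2,\qquad j:=1-i.
\]
Streets of level $k$ will run parallel to $e_j$. At level $k+1$, the roles of $i$ and $j$ are exchanged. The scales and intensities are
\[
 a_k:=2^{(4/3)^k},\qquad \lambda_k:=\frac{k}{a_{k+1}a_{k+3}}.
\]
Thus $a_{k+1}=a_k^{4/3}$, so that
\begin{equation}\label{ratios}
 \frac{a_k}{a_{k+1}}=a_k^{-1/3},\qquad
 \frac{a_{k+2}^2}{a_{k+1}a_{k+3}}=a_k^{-4/27},\qquad
 \frac{a_{k+2}}{a_k^2}=a_k^{-2/9}.
\end{equation}
Note that $\sum_k k\,a_k^{-\gamma}<\infty$ for every $\gamma>0$.

\subsection{The streets}

Let $\Pi_k$, $k\ge1$, be independent Poisson processes on $\R^2$ with intensities $\lambda_k$. For $z\in\Pi_k$, we call the segment $z+[-a_{k+3},a_{k+3}]\,e_j$ a \emph{centre line of level $k$}.

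For $x\in\Z^2$, the numbers $s$ for which $x+se_i$ lies on a centre line of level $k$ form a Poisson process on $\R$ of rate
\begin{equation}\label{rate}
 2a_{k+3}\lambda_k=\frac{2k}{a_{k+1}}.
\end{equation}
Let $\delta_k(x)$ be the point of this process closest to $0$. Almost surely it is unique and nonzero for all $x$ and $k$.

\begin{dfn}
The \emph{direction of level $k$} at $x\in\Z^2$ is
\begin{equation}\label{lanes}
 b_k(x):=\begin{cases}
  \sgn(\delta_k(x))\,e_j&\text{if }|\delta_k(x)|\le a_k,\\
  \sgn(\delta_k(x))\,e_i&\text{if }a_k<|\delta_k(x)|\le2a_k,\\
  0&\text{otherwise.}
 \end{cases}
\end{equation}
\end{dfn}

So each centre line has two lanes on either side, and these make up its \emph{street}. The outer lanes point towards the centre line. The two inner lanes point along it, in opposite directions. See Figure \ref{junction}.

\subsection{Transition probabilities}

By \eqref{rate} and \eqref{ratios},
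\begin{equation}\label{rare}
 P\big(b_k(x)\ne0\big)\le4a_k\cdot\frac{2k}{a_{k+1}}=8k\,a_k^{-1/3}.
\end{equation}
By the Borel--Cantelli lemma, almost surely every site $x$ has $b_k(x)\neq0$ for only finitely many $k$. We give priority to the highest level.

\begin{dfn}
Let $b(x):=b_k(x)$ for the largest $k$ with $b_k(x)\ne0$, and $b(x):=0$ if there is no such $k$. The environment is
\[
 \omega_x(e):=\tfrac14+\varepsilon\,b(x)\cdot e,\qquad x\in\Z^2,\ e\in\{\pm e_0,\pm e_1\}.
\]
\end{dfn}

As $b(x)\in\{0,\pm e_0,\pm e_1\}$, each $\omega_x$ is a probability vector with positive entries, and $\omega$ is $\varepsilon$-perturbative. The mean step of the walk from $x$ is $2\varepsilon\,b(x)$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.9]
 \fill[black!12] (0,0) rectangle (7.5,1);
 \draw (0,0)--(6,0) (0,2)--(6,2) (6,-1)--(6,3) (12,-1)--(12,3);
 \draw[very thick] (0,1)--(6,1) (9,-1)--(9,3);
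 \draw[dashed] (0,0.5)--(6,0.5) (0,1.5)--(6,1.5)
               (7.5,-1)--(7.5,3) (10.5,-1)--(10.5,3);
 \foreach \x in {1,3,5}{
  \node at (\x,0.25){$\uparrow$};
  \node at (\x,0.75){$\rightarrow$};
  \node at (\x,1.25){$\leftarrow$};
  \node at (\x,1.75){$\downarrow$};}
 \foreach \y in {-0.5,0.5,1.5,2.5}{
  \node at (6.75,\y){$\rightarrow$};
  \node at (8.25,\y){$\uparrow$};
  \node at (9.75,\y){$\downarrow$};
  \node at (11.25,\y){$\leftarrow$};}
 \node[left] at (0,0.5){$c_k$};
 \node[below] at (7.5,-1){$c_{k+1}$};
 \node[above] at (3,2){level $k$};
 \node[above] at (9,3){level $k+1$};
\end{tikzpicture}
\caption{A street of odd level $k$ meets one of level $k+1$ (not to scale). Centre lines are thick and arrows show $b$. The rectangle $R_k$ of Corollary \ref{rectangles} is shaded.}\label{junction}
\end{figure}

\section{Properties of the environment}

\subsection{Heuristics}

Streets of level $k$ have width of order $a_k$ and length of order $a_{k+3}$, and neighbouring ones are about $a_{k+1}/k$ apart. Hence they cover little of the plane. Still, a walker who follows one will meet a street of level $k+1$ within distance $a_{k+2}$, long before his own street ends. If he travels north or east, he enters the new street on the side where traffic goes east or north. During this trip he fluctuates by about $\sqrt{a_{k+2}}$, which is much less than $a_k$. The next subsection and Section \ref{walk} make this precise.

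\subsection{A road to infinity}\label{road}

\begin{lem}\label{firststreet}
Almost surely there is $K$ such that the following holds for every $k\ge K$. There is a number $c_k\in[3a_k,\,a_{k+1}-a_k]$ such that, for all $x\in\Z^2$ with $|x_j|\le a_{k+2}$,
\[
 b_k(x)=\begin{cases}
  0&\text{if }-a_k\le x_i<c_k-a_k,\\
  e_i&\text{if }c_k-a_k\le x_i<c_k,\\
  e_j&\text{if }c_k\le x_i<c_k+a_k.
 \end{cases}
\]
\end{lem}

\begin{proof}
Let $Q:=[-a_{k+2},a_{k+2}]^2$. Consider three conditions on the centre lines of level $k$:
\begin{itemize}
 \item[(a)] one of them meets the segment $[0,a_{k+1}]\,e_i$;
 \item[(b)] none of them meets the segment $[-4a_k,4a_k]\,e_i$;
 \item[(c)] none of them has an endpoint in $Q$.
\end{itemize}
By \eqref{rate} and \eqref{ratios}, (a) fails with probability $e^{-2k}$, and (b) fails with probability at most $16k\,a_k^{-1/3}$. The probability that (c) fails is at most the mean number of endpoints in $Q$, which is $8a_{k+2}^2\lambda_k=8k\,a_k^{-4/27}$. These bounds are summable. So almost surely, for all large $k$, the three conditions hold and $3a_{k+1}\le a_{k+2}$.

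For such $k$, let $s$ be the least positive number for which $se_i$ lies on a centre line of level $k$. By (a) and (b), $4a_k<s\le a_{k+1}$. Put $c_k:=s-a_k$.

Let $|x_j|\le a_{k+2}$ and $-a_k\le x_i<s$. The segment $x+[-2a_k,2a_k]\,e_i$ lies in $Q$. By (c), any centre line of level $k$ that meets $Q$ runs right across it. Hence our segment meets these centre lines at the same $i$-th coordinates as does its projection onto the axis $\R e_i$. On that axis there is a crossing at $s$, and there is none in $[-4a_k,s)$. As $x_i-2a_k\ge-4a_k$, it follows that $\delta_k(x)=s-x_i$ if $s-x_i\le2a_k$, and that $|\delta_k(x)|>2a_k$ otherwise. Now apply \eqref{lanes}.
\end{proof}

\begin{cor}\label{rectangles}
For $k\ge K$, let
\[
 R_k:=\{x\in\Z^2:\ |x_i-c_k|<a_k,\ -a_k<x_j<c_{k+1}\}.
\]
Every $x\in R_k$ satisfies
\begin{equation}\label{drift}
 b(x)=e_j,\qquad\text{or}\qquad b(x)=e_i\ \text{ and }\ x_i<c_k.
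\end{equation}
\end{cor}

\begin{proof}
For $x\in R_k$, the bounds on $c_k$ and $c_{k+1}$ give
\begin{equation}\label{location}
 0<x_i<a_{k+1}\quad\text{and}\quad -a_k<x_j<a_{k+2}-a_{k+1}.
\end{equation}
We apply Lemma \ref{firststreet} at each level $m\ge k$.
\begin{itemize}
 \item If $m\ge k+2$, then $|x_0|,|x_1|\le a_m<c_m-a_m$, so $b_m(x)=0$.
 \item At level $k+1$, we have $|x_i|\le a_{k+3}$ and $-a_{k+1}\le x_j<c_{k+1}$, so $b_{k+1}(x)\in\{0,e_j\}$.
 \item At level $k$, we get $b_k(x)=e_i$ if $x_i<c_k$, and $b_k(x)=e_j$ otherwise.
\end{itemize}
Therefore $b(x)$ equals $e_j$ or $b_k(x)$, and \eqref{drift} follows.
\end{proof}

\subsection{Stationarity and symmetry}

\begin{lem}\label{invariance}
The environment $\omega$ is stationary. It has the same law as the reflected environment $\tilde\omega_x(e):=\omega_{-x}(-e)$.
\end{lem}

\begin{proof}
Translating all the $\Pi_k$ by $v\in\Z^2$ preserves their joint law and translates $\omega$ by $v$. Replacing each $\Pi_k$ by $-\Pi_k$ also preserves their joint law. It turns $\delta_k(x)$ into $-\delta_k(-x)$, hence $b(x)$ into $-b(-x)$, and hence $\omega$ into $\tilde\omega$.
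\end{proof}

The law of $(-X_t)$ under $P_0^\omega$ is $P_0^{\tilde\omega}$. So if one half of \eqref{speeds} holds almost surely, then so does the other.

\subsection{Mixing}

\begin{lem}\label{mixing}
The environment $\omega$ is polynomially mixing of order $\frac1{10}$.
\end{lem}

\begin{proof}
Define $\omega^n$ in the same way as $\omega$, but using only the levels $k\le n$. Since $2a_k\le a_{k+3}$, the vector $\omega^n_x$ depends only on the Poisson points within $\ell^\infty$-distance $a_{n+3}$ of $x$. By \eqref{rare},
\[
 P(\omega_x\ne\omega_x^n)\le\sum_{k>n}8k\,a_k^{-1/3}\le C a_{n+1}^{-1/4},
 \qquad C:=\sum_{k\ge1}8k\,a_k^{-1/12}<\infty.
\]
Let $G\subset\Z^2$ be finite, and let $f$ and $g$ be functions of $\omega|_G$ and $\omega|_{G+v}$ with $|f|,|g|\le1$. Write $r$ for the $\ell^\infty$-distance between $G$ and $G+v$. For all but finitely many $v$, we have $r\ge|v|/2$ and there is $n\ge1$ with $2a_{n+3}<r\le2a_{n+4}$.

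For this $n$, the variables $f(\omega^n)$ and $g(\omega^n)$ are independent. They coincide with $f(\omega)$ and $g(\omega)$ outside an event of probability $p\le2|G|\,Ca_{n+1}^{-1/4}$. Hence $|\Cov(f,g)|\le6p$. Finally,
\[
 a_{n+1}^{-1/4}=a_{n+4}^{-27/256}\le a_{n+4}^{-1/10}\le(|v|/4)^{-1/10}.\qedhere
\]
\end{proof}

\section{Properties of the random walk}\label{walk}

\subsection{The statement and the idea of its proof}

It remains to prove the following.

\begin{thm}\label{escape}
For $P$-almost every $\omega$, we have $P_0^\omega(X_t\cdot\vec1/t\to2\varepsilon)>0$.
\end{thm}

From now on we fix a realization for which Lemma \ref{firststreet} holds. By \eqref{drift}, the drift in $R_k$ increases $x\cdot\vec1$ at a constant rate, and it never points away from the half-line $\{x_i=c_k,\ x_j\ge0\}$. The first fact bounds the time spent in $R_k$. The second bounds the mean squared distance to the half-line by that time.

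\subsection{Crossing one rectangle}

\begin{dfn}
For $k\ge K$, the \emph{starting set} of $R_k$ is the nonempty set
\[
 S_k:=\{x\in\Z^2:\ |x_i-c_k|\le1,\ 0\le x_j<c_{k+1}\}\subset R_k.
\]
\end{dfn}

\begin{lem}\label{crossing}
Let $k\ge K$ and $x\in S_k$. The exit time $\tau:=\inf\{t\ge0:X_t\notin R_k\}$ is $P_x^\omega$-almost surely finite, and
\[
 P_x^\omega(X_\tau\notin S_{k+1})\le\frac2\varepsilon\,a_k^{-2/9}.
\]
\end{lem}

\begin{proof}
By \eqref{drift}, $b\cdot\vec1=1$ on $R_k$, so $X_{t\wedge\tau}\cdot\vec1-2\varepsilon(t\wedge\tau)$ is a martingale. We have $x\cdot\vec1\ge0$, and by \eqref{location} both coordinates of $X_{t\wedge\tau}$ are at most $a_{k+2}$. Thus $2\varepsilon E_x^\omega[t\wedge\tau]\le2a_{k+2}$ for all $t$, and
\[
 E_x^\omega[\tau]\le a_{k+2}/\varepsilon.
\]

Now consider the squared distance to the half-line,
\[
 F(y):=(y_i-c_k)^2+\min(y_j,0)^2.
\]
Each summand has a $2$-Lipschitz derivative, so $F(y+e)\le F(y)+e\cdot\nabla F(y)+1$ for $e\in\{\pm e_0,\pm e_1\}$. We have $\partial_jF\le0$ everywhere, and $\partial_iF(y)\le0$ if $y_i<c_k$. By \eqref{drift}, this means that $b\cdot\nabla F\le0$ on $R_k$. Consequently
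\[
 \sum_e\omega_y(e)F(y+e)\le F(y)+2\varepsilon\,b(y)\cdot\nabla F(y)+1\le F(y)+1,
 \qquad y\in R_k,
\]
and $F(X_{t\wedge\tau})-(t\wedge\tau)$ is a supermartingale. As $F(x)\le1$ and $R_k$ is finite, letting $t\to\infty$ gives
\[
 E_x^\omega[F(X_\tau)]\le1+E_x^\omega[\tau]\le2a_{k+2}/\varepsilon.
\]
By Markov's inequality and \eqref{ratios}, the event $F(X_\tau)\ge a_k^2$ has probability at most $\frac2\varepsilon a_k^{-2/9}$.

Outside this event, the point $y=X_\tau$ satisfies $|y_i-c_k|<a_k$ and $y_j>-a_k$. Since $y$ is adjacent to $R_k$ but not in it, we must have $c_{k+1}\le y_j<c_{k+1}+1$. Moreover, $0<y_i<a_{k+1}<c_{k+2}$. The roles of $i$ and $j$ being exchanged at level $k+1$, this shows that $y\in S_{k+1}$.
\end{proof}

\subsection{Proof of the Theorem}

\begin{proof}[Proof of Theorem \ref{escape}]
Choose $N\ge K$ with $\sum_{k\ge N}\frac2\varepsilon a_k^{-2/9}\le\frac12$. All transition probabilities are positive, so the walk started at $0$ visits $S_N$ with positive probability.

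Given that it does, apply Lemma \ref{crossing} and the strong Markov property successively for $k=N,N+1,\dots$. With conditional probability at least $\frac12$, the walk next leaves $R_N$ at a point of $S_{N+1}$, then leaves $R_{N+1}$ at a point of $S_{N+2}$, and so on forever. Each stage takes at least one step, because $S_k\subset R_k$. So with positive probability the walk eventually stays in $\bigcup_{k\ge N}R_k$, and then $b(X_t)\cdot\vec1=1$ for all large $t$.

The process
\[
 M_t:=X_t\cdot\vec1-2\varepsilon\sum_{s=0}^{t-1}b(X_s)\cdot\vec1
\]
is a $P_0^\omega$-martingale with bounded increments, so $M_t/t\to0$ almost surely. On the event just described, this gives $X_t\cdot\vec1/t\to2\varepsilon$.
\end{proof}

\end{document}
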